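\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Decidability of the automaticity problem]{Decidability of the automaticity problem for morphic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is decidable whether a morphic sequence is automatic, in an integer base or in a given Pisot numeration system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The automaticity problem}

This paper gives an algorithm for the following problem.

\medskip

{\bf Input:} An endomorphism $\sigma:A^*\to A^*$ prolongable on a letter $a$, and a morphism $\phi:A^*\to B^*$ such that $x=\phi(\sigma^\omega(a))$ is infinite.

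{\bf Question:} Is $x$ $k$-automatic for some $k\geq 2$? In other words, is it a coding of a fixed point of a substitution of constant length?

\medskip

We call it the {\em automaticity problem}. No primitivity, growth or recurrence assumption is made.

\begin{theo}\label{theo:main}
The automaticity problem is decidable. It is also decidable whether $x$ is $U$-automatic for a given Pisot numeration system $U$, for instance a given integer base or the Fibonacci system. When the answer is positive, an automaton for $x$ can be computed.
\end{theo}

The problem is stated in the book of Allouche and Shallit \cite[Section 7.11, Problem 3]{AS}. It was raised again by Allouche, Dekking and Queff\'elec \cite{ADQ}, who collect many automatic sequences hidden behind substitutions of non-constant length.

In 1978, Dekking \cite{Dekking} found a sufficient condition: the vector $(|\sigma(b)|)_{b\in A}$ is a left eigenvector of the incidence matrix. A necessary condition on the dominant eigenvalue follows from the extensions of Cobham's theorem due to Durand \cite{DurandCobham} and to Durand and Rigo \cite{DR}. Further ways of disproving automaticity are surveyed in \cite{ASY}.

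The closest earlier result is due to Krawczyk and M\"ullner \cite{KM}. They solve the problem for uniformly recurrent sequences in integer bases, by an eigenvector condition on the return substitution. Without uniform recurrence there may be infinitely many return words, and to our knowledge the general case has remained open.

We deduce Theorem \ref{theo:main} from a characterization. It says that, at the places where $x$ fails to be periodic, the substitution has to act on positions as a multiplication, up to a bounded error.

\begin{theo}\label{theo:criterion}
Let $\sigma$ be a non-erasing substitution prolongable on $a$, let $y=\sigma^\omega(a)$, and let $\phi$ be a coding such that $x=\phi(y)$ is not ultimately periodic. One can compute positive integers $\pi$ and $q$ with the following property. Put
$$
D=\{i\in\N : x_i\neq x_{i+\pi}\}\quad\text{and}\quad \alpha=\lim_{n\to\infty}|\sigma^{qn}(a)|^{1/n}.
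$$
Let $U$ be a Pisot numeration system with Pisot number $\theta$. Then $x$ is $U$-automatic if and only if
\begin{enumerate}
\item[(C1)] $\alpha^p=\theta^{p'}$ for some positive integers $p$ and $p'$, and
\item[(C2)] the function $i\mapsto |\sigma^q(y_0\cdots y_{i-1})|-\alpha i$ is bounded on $D$.
\end{enumerate}
\end{theo}

\subsection{Organization of the paper}

Section \ref{sec:defs} fixes the notation and states the results that we quote.

Section \ref{sec:defects} starts from the idea behind Durand's solution of the HD$0$L ultimate periodicity problem \cite{Durand}, a problem solved independently by Mitrofanov \cite{Mitrofanov}. Durand extracts the candidate periods from finitely many simpler sequences, which come from primitive components or from Pansiot's blocks of non-growing letters \cite{Pansiot}. He then tests a period by comparing the phases of adjacent blocks. We apply the first step to a sequence that is {\em not} ultimately periodic. It yields a number $\pi$ accounting for all the unbounded repetitions of $x$, and hence the set $D$. We then show that (C2) can be tested when $\alpha$ is a Pisot number.

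In Section \ref{sec:sufficient} we prove that (C1) and (C2) are sufficient, by converting the numeration attached to $\sigma$ into the system $U$ on the set $D$.

In Section \ref{sec:necessary} we prove that they are necessary. The comparison of phases shows that, in an automatic sequence, a factor without period $\pi$ has no period much smaller than its length. Such a factor can occupy only boundedly many positions relative to the blocks of the numeration system. We apply this to a family of linear recurrence sequences of positions, which we call anchors, and we use anchors to enclose the other positions.

Section \ref{sec:algorithm} assembles the algorithm.

\subsection{Questions and comments}

The restriction to $D$ in (C2) is essential. Consider
$$
a\mapsto aebc,\quad e\mapsto efff,\quad f\mapsto ffff,\quad b\mapsto bbb,\quad c\mapsto bcccc,
$$
and let $\phi$ send $e$ to $1$ and the other letters to $0$. Then $x$ is the characteristic sequence of the powers of $4$, which is automatic. Yet $|\sigma(y_0\cdots y_{i-1})|-4i=-3^n$ for $i=2\cdot4^n+3^n$.

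For a negative instance, take the fixed point of $a\mapsto aab$, $b\mapsto b$. The position of the last $a$ of $\sigma^n(a)$ belongs to $D$ when $n\geq\pi$, and the function in (C2) takes the value $(2^q-1)n$ there. This recovers a non-automaticity result of \cite{ABS}.

Together with Christol's theorem (see \cite[Chapter 12]{AS}), Theorem \ref{theo:main} decides whether a power series over a finite field, with a morphic sequence of coefficients, is algebraic.

We have not tried to make the algorithm efficient. We do not know whether $U$ can be replaced by an arbitrary abstract numeration system. Nor do we treat the version of the problem for subshifts, which is solved in \cite{KM} in the minimal case.

\section{Words, substitutions and numeration systems}\label{sec:defs}

\subsection{Words and sequences}

Alphabets are finite, and words and sequences are indexed from $0$. We write $x_{[i,j)}=x_i\cdots x_{j-1}$. An {\em occurrence} of $w$ in $x$ is an integer $i$ with $x_{[i,i+|w|)}=w$. The word $w$ has {\em period} $p\geq1$ if $w_i=w_{i+p}$ whenever both letters exist. Its least period is $\per(w)$. A non-empty word $v$ is {\em primitive} if it is not a power of a shorter word. In that case, the occurrences in $v^\omega$ of a given word of length at least $|v|$ are all congruent modulo $|v|$.

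Two words are {\em prefix comparable} (resp.\ {\em suffix comparable}) if one is a prefix (resp.\ suffix) of the other. We use the critical factorization theorem of C\'esari, Vincent and Duval.

\begin{theo}[{\cite[Chapter 8]{Lothaire}}]\label{theo:cft}
Every word $w$ of length at least $2$ has a factorization $w=w'w''$ such that every non-empty word that is suffix comparable with $w'$ and prefix comparable with $w''$ has length at least $\per(w)$.
\end{theo}

\subsection{Substitutions and morphic sequences}

A morphism is {\em non-erasing} if no letter has empty image, and is a {\em coding} if it sends letters to letters. An endomorphism $\sigma$ of $A^*$ is a {\em substitution prolongable on $a$} if $\sigma(a)$ begins with $a$ and $|\sigma^n(a)|\to\infty$. The words $\sigma^n(a)$ then converge to a fixed point $\sigma^\omega(a)$. An infinite image of such a fixed point under a morphism is a {\em morphic sequence}. The {\em incidence matrix} $M$ of $\sigma$ has as entry $(c,b)$ the number of occurrences of $c$ in $\sigma(b)$. When $\sigma$ is non-erasing, a letter $b$ is {\em growing} if $|\sigma^n(b)|\to\infty$, and {\em bounded} otherwise.

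\begin{theo}\label{theo:durand}
Let a morphic sequence $x$ be given by a substitution and a morphism.
\begin{enumerate}
\item {\rm\cite{Honkala,Durand}} One can compute a non-erasing substitution and a coding that generate $x$.
\item {\rm\cite{Durand}} One can decide whether $x=uv^\omega$ for some words $u$ and $v$, and compute such words if they exist.
\end{enumerate}
\end{theo}

\subsection{Pisot numeration systems}

A {\em Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates have modulus less than $1$. The integers $k\geq2$ are included. A {\em Pisot numeration system} is an increasing sequence of integers $U=(U_m)_{m\geq0}$, with $U_0=1$, satisfying the linear recurrence given by the minimal polynomial of a Pisot number $\theta$. There is $\rho\in(0,1)$ such that each integer solution of this recurrence has the form
\begin{equation}\label{eq:pisot}
\xi\theta^m+O(\rho^m),\qquad\text{with $\xi\neq0$ unless the solution is zero.}
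\end{equation}

For a word over $\Z$ put $\val(d_{l-1}\cdots d_0)=\sum_i d_iU_i$. The word is {\em greedy} if its digits are non-negative and $\sum_{i<h}d_iU_i<U_h$ for all $h\leq l$. Up to leading zeros, each element of $\N$ is the value of exactly one greedy word. On greedy words of the same length, the lexicographic order agrees with the order of the values.

A subset of $\N$ is {\em $U$-recognizable} if its greedy representations form a regular language. A sequence $x$ is {\em $U$-automatic} if all the sets $\{i:x_i=b\}$ are $U$-recognizable. For $U_m=k^m$ these are the $k$-automatic sequences \cite{AS}. The next statement follows from the fact that normalization and addition in $U$ are computed by finite automata.

\begin{theo}[\cite{FS,BH}]\label{theo:pisot}
Let $U$ be a Pisot numeration system. The following sets are effectively $U$-recognizable:
\begin{enumerate}
\item $\val(L)\cap\N$, for any regular language $L$ over a finite subset of $\Z$;
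\item any subset of $\N$ that is first-order definable from addition and $U$-recognizable sets.
\end{enumerate}
\end{theo}

In particular, ultimately periodic sequences are $U$-automatic for every $U$.

\subsection{Linear recurrences and rational series}

We need a standard form of the Skolem--Mahler--Lech theorem, and a theorem of Jacob and of Mandel and Simon. For both, see \cite{BR}.

\begin{theo}\label{theo:sml}
Let $f(n)=\sum_\beta P_\beta(n)\beta^n$ be a finite sum, where the $P_\beta$ are complex polynomials and the $\beta$ lie in a torsion-free subgroup of $\mathbb{C}^*$. If $f$ has infinitely many zeros in $\N$, then $f=0$.
\end{theo}

A {\em rational series} is a function on words of the form $k_1\cdots k_n\mapsto uM_{k_n}\cdots M_{k_1}v$, where the row $u$, the square matrices $M_k$ and the column $v$ have integer entries.

\begin{theo}\label{theo:jacob}
It is decidable whether a rational series takes finitely many values.
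\end{theo}

\section{Periodic parts and defects}\label{sec:defects}

In Sections \ref{sec:defects} to \ref{sec:necessary}, $\sigma$, $\phi$, $y$ and $x$ are as in Theorem \ref{theo:criterion}. After deleting useless letters, we assume that every letter of $A$ occurs in $y$.

\subsection{Passing to a power}

Say that $S\subset A$ is {\em stable} if, for each letter $b$, we have $b\in S$ exactly when $\sigma(b)$ contains a letter of $S$. The set of growing letters is an example. We consider two properties.

\begin{itemize}
\item[(P1)] For each letter $b$, the words $\sigma^n(b)$, $n\geq1$, all contain the same letters.
\item[(P2)] If $S$ is stable and $c$ is the first (resp.\ last) letter of $S$ in some $\sigma(b)$, then $c$ is also the first (resp.\ last) letter of $S$ in $\sigma(c)$.
\end{itemize}

\begin{lemma}\label{lemma:power}
Some computable power of $\sigma$ satisfies {\rm(P1)} and {\rm(P2)}. If $\sigma$ satisfies them, then so do its powers, and:
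\begin{enumerate}
\item the spectral radius of $M$ is its only eigenvalue of maximal modulus;
\item $\sigma^2(b)=\sigma(b)$ for every bounded letter $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Boolean matrix associated with $M$ has an idempotent power, which gives (P1). Once (P1) holds, all powers of $\sigma$ have the same stable sets. For a stable set $S$, let $f:S\to S$ send $b$ to the first letter of $S$ in $\sigma(b)$. The corresponding map for $\sigma^n$ is $f^n$, and $f^{|A|!}$ is idempotent. The same holds for last letters. This gives (P2), and shows that both properties pass to powers.

By (P1), the relation ``$c$ occurs in $\sigma(b)$'' is transitive. So $M$ has a block triangular form whose diagonal blocks are positive or zero, and (1) follows from Perron's theorem.

Let $b$ be bounded and let $S$ be the set of letters of $\sigma(b)$. By (P1), the image of each $c\in S$ is a single letter, since otherwise $|\sigma^n(b)|$ would increase at every step. By (P1) again, $\sigma(S)=S$ and $\sigma^2(c)=\sigma(c)$ for $c\in S$. Thus $\sigma$ is the identity on $S$, which proves (2).
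\end{proof}

\subsection{A common period for the unbounded repetitions}

The following proposition is where we use the method and the main result of \cite{Durand}. For D$0$L systems, the words of unbounded exponent are computed in \cite{KS}.

\begin{prop}\label{prop:pi}
One can compute $\pi\geq1$ such that $|v|$ divides $\pi$ for every primitive word $v$ all of whose powers occur in $x$.
\end{prop}

\begin{proof}
We may assume (P1) and (P2). For each of the finitely many factorizations $\sigma(c)=\lambda c\mu$ with $c\in A$, form the sequences
$$
\phi(\sigma(\mu)\sigma^2(\mu)\cdots)\ \text{ if $\mu$ is non-empty},\qquad
\phi(\cdots\sigma^2(\lambda)\sigma(\lambda))\ \text{ if $\lambda$ is non-empty}.
$$
We call them {\em rays}, and we read the second kind from right to left. Rays are effectively morphic. For the first kind, add a letter $\#\mapsto\#\sigma(\mu)$ that is erased by $\phi$. For the second kind, use mirror images. By Theorem \ref{theo:durand} we can find the ultimately periodic rays and an eventual period of each. Let $\pi$ be the product of these periods, an empty product being $1$.

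Fix $\ell\geq1$. We claim that, if $W$ is a long enough factor of $y$, then $\phi(W)$ contains the initial segment of length $\ell$ of some ray, read in the appropriate direction.

Suppose first that $W$ contains $\sigma^{\ell+2}(b)$ with $b$ growing. The first growing letter $c$ of $\sigma(b)$ satisfies $\sigma(c)=\lambda c\mu$ with $\lambda\mu$ non-empty. The claim follows, since $W$ contains
$$
\sigma^{\ell+1}(c)=\sigma^{\ell}(\lambda)\cdots\sigma(\lambda)\,\lambda c\mu\,\sigma(\mu)\cdots\sigma^{\ell}(\mu).
$$

Otherwise, as $y=\sigma^{\ell+2}(y)$, the word $W$ contains $\sigma^{\ell+2}(W')$ for a long factor $W'$ of $y$ made of bounded letters. Take the least $n$ such that $W'$ occurs in $\sigma^n(e)$ for some letter $e$. Then $W'$ consists of a suffix of $\sigma^{n-1}(b')$, the word $\sigma^{n-1}(w)$, and a prefix of $\sigma^{n-1}(b)$, where $b'wb$ is a factor of $\sigma(e)$. The letters of $w$ are bounded, so one of the outer parts is long. By symmetry, suppose it is the prefix of $\sigma^{n-1}(b)$. Then $b$ is growing and $n\geq3$. Let $c$ be the first growing letter of $\sigma(b)$, and write $\sigma(b)=\lambda'c\mu'$ and $\sigma(c)=\lambda c\mu$ with $\lambda$ and $\lambda'$ made of bounded letters. By Lemma \ref{lemma:power}, $\sigma^{n-1}(b)$ begins with $\sigma(\lambda')\sigma(\lambda)^{n-3}\lambda c$. Hence $\lambda$ is non-empty and $W'$ contains a high power of $\sigma(\lambda)$. So does $\sigma^{\ell+2}(W')$, and the claim is proved.

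Now let $v$ be as in the statement. There are finitely many rays, so one of them has all its initial segments among the factors of $v^\omega$. It is periodic with least period $|v|$, and $|v|$ divides each of its eventual periods.
\end{proof}

\subsection{Reduction of the problem}\label{subsec:reduction}

Fix this $\pi$. The elements of $D=\{i:x_i\neq x_{i+\pi}\}$ are the {\em defects}. There are infinitely many of them. Put
$$
I(i)=|\sigma(y_{[0,i)})|,\qquad\text{so that}\qquad I^n(i)=|\sigma^n(y_{[0,i)})|.
$$

We first replace $\sigma$ by its presentation on blocks of length $\pi+1$ \cite[Section V.4]{Queffelec}. The new letters are the factors $w$ of $y$ of length $\pi+1$, which can be listed. The image of $w$ is the list of the first $|\sigma(w_0)|$ factors of length $\pi+1$ of $\sigma(w)$. The new fixed point is $(y_{[i,i+\pi+1)})_{i\geq0}$, and the map $I$ is unchanged.

We then replace this substitution by a power satisfying (P1) and (P2). {\em The exponent of that power is the integer $q$ of Theorem \ref{theo:criterion}.} From now on $\sigma$, $A$, $a$, $y$, $M$ and $I$ refer to the resulting substitution. Thus:

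\begin{itemize}
\item[(P3)] The letter $y_i$ determines $x_{[i,i+\pi+1)}$. In particular $D=\{i:y_i\in A_D\}$ for a computable set $A_D\subset A$.
\end{itemize}

The number $\alpha$ is the spectral radius of $M$, and (C2) says that
$$
\Delta(i)=I(i)-\alpha i
$$
is bounded on $D$.

Call a letter $b$ {\em live} if $\sigma(b)$ contains a letter of $A_D$, and {\em dead} otherwise. By (P1) the live letters form a stable set, and $a$ is live. A position $i$ inherits the attributes of the letter $y_i$. Let $E$ be the set of live positions, and put
$$
J_n(i)=[I^n(i),I^n(i+1)).
$$
On this interval $y$ reads $\sigma^n(y_i)$. For $n\geq1$, it meets both $D$ and $E$ if $i\in E$, and meets neither if $i\notin E$. The elements of $J_1(i)$ are the {\em children} of $i$, and $i$ is their {\em parent}.

\begin{lemma}\label{lemma:close}
A linear combination of the maps $I^s$, $s\geq0$, that is bounded on one of the sets $D$, $E$, $I(E)$, $I^2(E),\dots$ is bounded on each of them.
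\end{lemma}

\begin{proof}
Such a function is Lipschitz. Fix $n\geq1$. The intervals $J_n(i)$, $i\in E$, have bounded length. They cover $D$, $E$ and $I^n(E)$, and each of them meets these three sets.
\end{proof}

\begin{lemma}\label{lemma:alpha}
If {\rm(C1)} holds, then $\alpha$ is a Pisot number. If moreover $\theta$ is an integer, so is $\alpha$.
\end{lemma}

\begin{proof}
A conjugate $\alpha'\neq\alpha$ is an eigenvalue of $M$, so $|\alpha'|<\alpha$. Thus $\alpha'^p$ is a conjugate of $\theta^{p'}$ other than $\theta^{p'}$. This forces $|\alpha'|<1$, and is impossible if $\theta$ is an integer.
\end{proof}

\subsection{An integer form of the criterion}\label{subsec:integer}

In this subsection $\alpha$ is a Pisot number, with minimal polynomial $P(t)=\sum_{s=0}^r\gamma_st^{r-s}$, where $\gamma_0=1$. Let $\mathbf v(i)$ be the column vector counting the letters of $y_{[0,i)}$, and let $\mathbf 1$ be the row vector $(1,\dots,1)$. Put
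$$
\Gamma(i)=\sum_{s=0}^r\gamma_sI^{r-s}(i)=\mathbf 1P(M)\mathbf v(i).
$$

We use the numeration of Dumont and Thomas \cite{DT}. Given $i$, let $i_0=i$ and let $i_{j+1}$ be the parent of $i_j$. Since $|\sigma(a)|\geq2$, we have $i_n=0$ for large $n$. Put $k_j=i_j-I(i_{j+1})$, and let $w_j$ be the prefix of length $k_j$ of $\sigma(y_{i_{j+1}})$. Any word $k_{n-1}\cdots k_0$ with $i_n=0$ is an {\em address} of $i$. The letter $y_{i_{j+1}}$ and the digit $k_j$ determine $y_{i_j}$ and $w_j$, and
\begin{equation}\label{eq:step}
y_{[0,i_j)}=\sigma(y_{[0,i_{j+1})})\,w_j.
\end{equation}
Define $d_j=\sum_{s=0}^r\gamma_si_{j+s}$. Iterating \eqref{eq:step} gives
\begin{equation}\label{eq:digits}
d_j=\Gamma(i_{j+r})+\sum_{s=0}^{r-1}\gamma_s\sum_{h=s}^{r-1}|\sigma^{h-s}(w_{j+h})|.
\end{equation}

\begin{lemma}\label{lemma:gamma}
Condition {\rm(C2)} holds if and only if $\Gamma$ is bounded on $E$. This is decidable.
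\end{lemma}

\begin{proof}
Write $P(t)=(t-\alpha)\sum_{s=0}^{r-1}\beta_st^{r-1-s}$. Then $\Gamma(i)=\sum_s\beta_s\Delta(I^{r-1-s}(i))$. By Lemma \ref{lemma:close}, (C2) implies that $\Gamma$ is bounded on $E$.

Conversely, suppose that $\Gamma$ is bounded on $E$. Take $i_1\in E$ and $i_0=I(i_1)$. All $i_j$ with $j\geq1$ are live, so by \eqref{eq:digits} the $d_j$ are bounded independently of $i_1$ and $j$. The numbers $e_j=i_j-\alpha i_{j+1}$ vanish for large $j$ and satisfy $d_j=\sum_s\beta_se_{j+s}$. Hence
$$
\Delta(i_1)=e_0=\sum_{j\geq0}\eta_jd_j,\qquad\text{where}\quad \sum_{j\geq0}\eta_jt^j=\Big(\sum_s\beta_st^s\Big)^{-1}=\prod_{\alpha'}\frac1{1-\alpha't}.
$$
The product runs over the conjugates $\alpha'\neq\alpha$. They have modulus less than $1$, so $\sum|\eta_j|<\infty$. Therefore $\Delta$ is bounded on $E$, and so on $D$.

Finally, consider the function that sends the addresses of each $i\in E$ to $\Gamma(i)$, and all other words to $0$. It is a computable rational series. Indeed, let $\mathbf e_b$ be the basis vector of the letter $b$. By \eqref{eq:step}, reading a digit acts linearly on $\mathbf e_{y_i}\otimes(\mathbf v(i),1)$, an inadmissible digit giving the zero vector. The output is a linear form in this vector. We conclude by Theorem \ref{theo:jacob}.
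\end{proof}

\section{The conditions are sufficient}\label{sec:sufficient}

\begin{prop}\label{prop:sufficient}
If {\rm(C1)} and {\rm(C2)} hold, then $x$ is $U$-automatic, and an automaton for $x$ can be computed.
\end{prop}

\begin{proof}
We have $I^p(i)-\alpha^pi=\sum_{s<p}\alpha^{p-1-s}\Delta(I^s(i))$, which is bounded on $E$ and on $D$ by Lemma \ref{lemma:close}. So we may replace $\sigma$ by $\sigma^p$ and assume $\alpha=\theta^{p'}$. This changes neither $D$ nor $E$. We use the notation of Section \ref{subsec:integer}.

Fix $b\in A_D$. We first show that $D_b=\{i:y_i=b\}$ is $U$-recognizable. By Lemmas \ref{lemma:close} and \ref{lemma:gamma}, the integer vector
$$
\mathbf g(i)=\big(\Gamma(I^n(i))\big)_{0\leq n<|A|}=\big(\mathbf 1P(M)M^n\mathbf v(i)\big)_{0\leq n<|A|}
$$
takes finitely many values on $D\cup E$. By \eqref{eq:step} and the Cayley--Hamilton theorem, $\mathbf g(i_j)$ is determined by $\mathbf g(i_{j+1})$ and $w_j$. If $i\in D_b$, all the $i_j$ lie in $D\cup E$. So a finite automaton reading an address of $i$ can keep track of $y_{i_j}$, $w_j$ and $\mathbf g(i_j)$, and its states can be found by exploration. By remembering the last $r$ steps, it can output the number $d_j$ given by \eqref{eq:digits}. Hence the words $d_{n-1}\cdots d_0$ obtained from the addresses of the elements of $D_b$ form a computable regular language over a finite subset of $\Z$.

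Define integers $G_j$ by $\sum_jG_jt^j=(\sum_s\gamma_st^s)^{-1}$. The definition of $d_j$ gives
$$
i=\sum_{j\geq0}d_jG_j.
$$
Both $(G_j)_j$ and $(U_{p'j})_j$ satisfy the recurrence with characteristic polynomial $P$. Its rational solutions form a one-dimensional vector space over the field $\Q[t]/(P)$, where $t$ acts as the shift. So there are integers $H\geq1$ and $h_0,\dots,h_{r-1}$ with $HG_j=\sum_sh_sU_{p'(j+s)}$ for all $j$. Setting $d_j=0$ for $j<0$, we obtain
$$
Hi=\sum_{j\geq0}\Big(\sum_{s=0}^{r-1}h_sd_{j-s}\Big)U_{p'j}.
$$
A finite transducer produces these new digits and inserts $p'-1$ zeros between consecutive ones. By Theorem \ref{theo:pisot}, the set $HD_b$ is $U$-recognizable, and then so is $D_b$.

It remains to recover $x$. Given $i$, let $j$ be the largest defect with $j\leq i-\pi$ and $j\equiv i\pmod\pi$. If it exists, then $x_i=x_{j+\pi}$, which is determined by $y_j$. If not, then $x_i=x_{i\bmod\pi}$. Each set $\{i:x_i=c\}$ is thus first-order definable from addition and the sets $D_b$, and Theorem \ref{theo:pisot} applies.
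\end{proof}

\section{The conditions are necessary}\label{sec:necessary}

Throughout this section $x$ is $U$-automatic.

\subsection{Tiles and repetitions}

When $U_m=k^m$, the next lemma simply cuts $x$ into blocks of length $k^m$.

\begin{lemma}\label{lemma:tiles}
There are an alphabet $F$, a sequence $Y\in F^\N$, constants $m_0$ and $C$, and morphisms $T_m:F^*\to B^*$ for $m\geq m_0$, such that:
\begin{enumerate}
\item $x=T_m(Y)$;
\item $C^{-1}\theta^m\leq|T_m(e)|\leq C\theta^m$ for all $e\in F$;
\item for each $j$, the sequence $m\mapsto t_j(m)=|T_m(Y_{[0,j)})|$ satisfies the recurrence of $U$. In particular $t_j(m)=\xi_j\theta^m+O(\rho^m)$ as $m\to\infty$, for some $\xi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deterministic automaton that reads digits from the left, detects whether a word $w$ is greedy, and if so outputs $x_{\val(w)}$.

Fix a word $w=d_{l-1}\cdots d_0$. Then $w0^m$ is greedy if and only if $U_{m+h}-\sum_{i<h}d_iU_{m+i}>0$ for all $h\leq l$. By \eqref{eq:pisot}, the truth of this condition is eventually independent of $m$. It depends on $w$ only through the state reached, so one threshold $m_0$ works for all $w$.

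Let $u_0,u_1,\dots$ be the words $w$ not beginning with $0$ for which $w0^m$ is greedy when $m\geq m_0$. Order them by length and then lexicographically, so that $u_0$ is empty. Let $Y_j$ be the state reached after $u_j$, and let $F$ be the set of these states.

For $m\geq m_0$, the values of the greedy words $u_jv$ with $|v|=m$ form the non-empty interval $[\val(u_j0^m),\val(u_{j+1}0^m))$. The factor of $x$ on this interval depends only on $Y_j$ and $m$. Call it $T_m(Y_j)$. Then (1) holds, and $t_j(m)=\val(u_j0^m)$ gives (3). Finally, $|T_m(e)|$ is a positive solution of the recurrence, so \eqref{eq:pisot} gives (2).
\end{proof}

The words $T_m(e)$ are the {\em tiles} of level $m$. The next proof uses the comparison of phases of adjacent blocks, as in the final periodicity test of \cite{Durand}.

\begin{lemma}\label{lemma:exponent}
There is $K$ such that every factor $w$ of $x$ that does not have period $\pi$ satisfies $\per(w)>|w|/K$.
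\end{lemma}

\begin{proof}
Otherwise, for each $k$ there is a primitive word $v_k$ such that $v_k^k$ occurs in $x$ and $|v_k|$ does not divide $\pi$. Choose a level $m_k$ whose tiles have lengths between $|v_k|$ and $C'|v_k|$, with $C'$ independent of $k$. Then $v_k^k$ contains $T_{m_k}(W_k)$ for a factor $W_k$ of $Y$, with $|W_k|\to\infty$. Keep an infinite set of indices for which the $W_k$ all have the same non-empty set of factors of length $2$.

Fix one such $k$, and write $v=v_k$ and $T=T_{m_k}$. For each letter $e$ of $W_k$, the occurrences of $T(e)$ in $v^\omega$ form a single class $f(e)$ modulo $|v|$. For each factor $ee'$ of $W_k$ we have
$$
f(e')\equiv f(e)+|T(e)|\pmod{|v|}.
$$
Therefore $T(W_{k'})$ is a factor of $v^\omega$ for every index $k'$ that we kept. It is also a factor of $x=T(Y)$. So all powers of $v$ occur in $x$, which contradicts Proposition \ref{prop:pi}.
\end{proof}

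The following argument is a variant of the classical use of Theorem \ref{theo:cft} to count the interpretations of a word \cite[Chapter 8]{Lothaire}.

\begin{lemma}\label{lemma:sync}
For each $\varepsilon>0$ there is $N_1$ with the following property. Let $m\geq m_0$, and let $w$ be a word of length at least $\varepsilon\theta^m$ that does not have period $\pi$. Any list of $N_1+1$ occurrences of $w$ in $x$ has two entries $i$ and $i'$ such that
$$
i'-i=t_{j'}(m)-t_j(m)
$$
for some $j$ and $j'$ with $t_j(m),t_{j'}(m)\leq\max(i,i')+|w|$.
\end{lemma}

\begin{proof}
Let $w=w'w''$ be given by Theorem \ref{theo:cft}. For an occurrence $i$, write $i+|w'|=t_j(m)+o$ with $0\leq o<|T_m(Y_j)|$, and give $i$ the label $(Y_j,o)$. Two entries with the same label satisfy the conclusion, so it is enough to bound the number of labels.

Suppose that $i$ and $i'$ have labels $(e,o)$ and $(e,o')$ with $o<o'$. In $x$, the word $T_m(e)_{[o,o')}$ starts at position $i+|w'|$, and it also ends just before position $i'+|w'|$. It is thus prefix comparable with $w''$ and suffix comparable with $w'$. Hence $o'-o\geq\per(w)>\varepsilon\theta^m/K$. There are consequently at most $|F|(1+CK/\varepsilon)$ labels.
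\end{proof}

\subsection{Growth}

Let $\mathcal E$ be the space of sequences that agree, for large $n$, with a sum $\sum_\beta P_\beta(n)\beta^n$, where the $P_\beta$ are polynomials and $\beta$ runs over $1$ and the non-zero eigenvalues of $M$. It contains the sequences $|\sigma^n(w)|$, and is closed under shifts and partial sums.

Put $s_n=|\sigma^n(a)|=I^n(1)$. Every letter occurs in $\sigma(a)$, so $s_{n+1}\geq\max_b|\sigma^n(b)|\geq\alpha^n$. By Lemma \ref{lemma:power}(1), there are $c_0>0$ and $d\in\N$ such that
\begin{equation}\label{eq:growth}
s_n\sim c_0n^d\alpha^n.
\end{equation}
For the same reason, $z_n/s_n$ converges whenever $z\in\mathcal E$ and $z_n=O(s_n)$. This applies to $|\sigma^n(w)|$ for every word $w$.

The next lemma is essentially contained in \cite{DR}. In our setting it has a short proof.

\begin{lemma}\label{lemma:exponential}
We have $\alpha>1$.
\end{lemma}

\begin{proof}
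Suppose $\alpha=1$. Among the growing letters $c$ occurring in $\sigma(c)$, of which $a$ is one, choose $c$ so that the set of letters of $\sigma(c)$ is minimal. Write $\sigma(c)=\lambda c\mu$. Suppose that $\lambda\mu$ contains a growing letter $b$, and let $c'$ be the first growing letter of $\sigma(b)$. By (P1), (P2) and minimality, $\sigma(c')$ and $\sigma(c)$ have the same letters. Then $c$ occurs in $\sigma(b)$, hence twice in $\sigma^2(c)$, contrary to $\alpha=1$.

So $\lambda\mu$ is a non-empty word of bounded letters, and all powers of $\sigma(\lambda)$ and of $\sigma(\mu)$ occur in $y$. By Proposition \ref{prop:pi}, $x$ has arbitrarily long factors with period $\pi$. Hence, for every $m\geq m_0$, some tile $T_m(Y_j)$ with $j\geq1$ has period $\pi$. As $F$ is finite, $j$ can be taken bounded independently of $m$. Then $D$ misses $[t_j(m),t_{j+1}(m)-\pi)$. By Lemma \ref{lemma:tiles}(2), there is $\delta>0$ such that $D$ misses $[L,(1+\delta)L]$ for arbitrarily large $L$.

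On the other hand, $[s_n,s_{n+1})$ is the union of the $J_n(i)$ with $1\leq i<s_1$. Since $D$ is infinite, one of these positions $i$ is live. So $D$ meets $[s_n,s_{n+1})$ for all $n\geq1$. This is a contradiction, because $s_{n+1}/s_n\to1$.
\end{proof}

Call a letter $b$ {\em dominant} if $\lim|\sigma^n(b)|/s_n>0$. The dominant letters form a stable set containing $a$. There are infinitely many dominant positions, since $\lim_nI^n(s_h)/s_n=\alpha^h$ is unbounded in $h$. If $w$ has no dominant letter then, as $\alpha>1$,
\begin{equation}\label{eq:small}
\sum_{j\leq n}|\sigma^j(w)|=o(s_n).
\end{equation}

\subsection{Anchors}

Let $i$ be a dominant position and $c=y_i$. An {\em anchor at $i$} is a sequence $z=(z_n)_{n\geq1}$ of one of the following types.

\begin{itemize}
\item[(A1)] $c$ is live, $\sigma(c)=\lambda c\mu$, and $z_n=I^n(i)+\sum_{j<n}|\sigma^j(\lambda)|$.
\item[(A2)] $c$ is dead, and $z_n$ is the last defect before $J_n(i)$.
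\item[(A3)] $c$ is dead, and $z_n$ is the first defect after $J_n(i)$.
\end{itemize}

These defects exist because $0$ is live and $D$ is infinite.

\begin{lemma}\label{lemma:anchors}
\begin{enumerate}
\item Every anchor $z$ belongs to $\mathcal E$ and satisfies $z_n=O(s_n)$. Its shift $(z_{n+1})_n$ is an anchor.
\item There are $\varepsilon>0$, $N_0$ and, for each $n\geq1$, a set $\mathcal W_n$ of at most $N_0$ pairs $(w,o)$ with the following properties. In each pair, $w$ is a word without period $\pi$, $|w|\geq\varepsilon s_n$, $|w|=O(s_n)$ and $0\leq o\leq|w|$. For every anchor $z$, some $(w,o)\in\mathcal W_n$ is such that $w$ occurs in $x$ at $z_n-o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For type (A1), the first two assertions are clear, and the shift is the anchor at the child $I(i)+|\lambda|$ defined by the same factorization.

For type (A2), let $i'$ be the last live position before $i$, and let $e$ be the last live letter of $\sigma(y_{i'})$. By (P2), we have $\sigma(y_{i'})=\lambda'e\mu'$ and $\sigma(e)=\lambda e\mu$, where $\mu$ and $\mu'$ consist of dead letters. For $n\geq2$, the word $\sigma^n(y_{i'})$ ends with
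$$
\sigma(e)\,\sigma(\mu)\cdots\sigma^{n-2}(\mu)\,\sigma^{n-1}(\mu').
$$
Its last letter from $A_D$ lies at a fixed place in the displayed $\sigma(e)$. So $z\in\mathcal E$, and clearly $z_n=O(s_n)$. Since $J_{n+1}(i)$ contains no defect, the shift of $z$ is the anchor of type (A2) at any dominant child of $i$. Type (A3) is symmetric, using the first live position after $i$.

(2) Let $\ell_n$ be the least length of $\sigma^n(c)$ for $c$ dominant. Then $\ell_n\geq\varepsilon s_n$ for some $\varepsilon>0$.

For type (A1), take $w=x_{[I^n(i),I^n(i+1)+\pi)}$ and $o=z_n-I^n(i)$. By (P3), this pair depends only on $n$ and on the factorization $\sigma(c)=\lambda c\mu$. As $J_n(i)$ contains a defect, $w$ does not have period $\pi$.

For type (A2), take $w=x_{[z_n,z_n+\ell_n+\pi+1)}$ and $o=0$. The position $z_n$ is a defect and the next $\ell_n$ positions are not. So $w$ does not have period $\pi$, and it is determined by $n$ and its first $\pi+1$ letters. For type (A3), take $w=x_{[z_n-\ell_n,z_n+\pi+1)}$ and $o=\ell_n$, and use the last $\pi+1$ letters.
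\end{proof}

The images of a non-dominant letter are too short for Lemma \ref{lemma:sync} to apply at the scale $s_n$. We control them by enclosing them between two anchors.

\begin{lemma}\label{lemma:sandwich}
For each live letter $b$ there is a sequence of non-negative integers $(o_b(n))_{n\geq1}$ with the following property. Whenever $y_i=b$, there are anchors $z^-$ and $z^+$ such that
$$
z_n^-\leq I^{n+2}(i)+o_b(n)\leq z_n^+\quad(n\geq1)\qquad\text{and}\qquad z_n^+-z_n^-=o(s_n).
$$
\end{lemma}

\begin{proof}
Let $i'$ be the first live child of $i$, and $c=y_{i'}$. The letter $c$ and the sequence $I^{n+1}(i')-I^{n+2}(i)$ depend only on $b$.

Suppose that $c$ is dominant. By (P2), $c$ occurs in $\sigma(c)$. Its first occurrence defines an anchor $z$ of type (A1) at $i'$. Take $z_n^-=z_n^+=z_{n+1}$ and $o_b(n)=z_{n+1}-I^{n+2}(i)$.

Suppose that $c$ is not dominant. Let $f_n$ be the first defect in $J_{n+1}(i')$, and put $o_b(n)=f_n-I^{n+2}(i)$. This depends only on $b$ and $n$. Let $k^-<i'<k^+$ be the dominant positions nearest to $i'$. Let $j^-$ be the last dominant child of $k^-$, and $j^+$ the first dominant child of $k^+$. The positions strictly between $j^-$ and $j^+$ are not dominant, and they include the children of $i'$. Hence
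$$
I^n(j^-+1)\leq f_n<I^n(j^+)\qquad\text{and}\qquad I^n(j^+)-I^n(j^-+1)=o(s_n).
$$

If $j^+$ is dead, let $z^+$ be the anchor of type (A2) at $j^+$. Then $f_n\leq z^+_n<I^n(j^+)$. If $e=y_{j^+}$ is live, (P2) gives $\sigma(e)=\lambda e\mu$ with no dominant letter in $\lambda$. Let $z^+$ be the corresponding anchor of type (A1). By \eqref{eq:small}, $0\leq z_n^+-I^n(j^+)=o(s_n)$.

Likewise, if $j^-$ is dead, the anchor $z^-$ of type (A3) at $j^-$ satisfies $I^n(j^-+1)\leq z_n^-\leq f_n$. If $e=y_{j^-}$ is live, write $\sigma(e)=\lambda e\mu$ with no dominant letter in $\mu$. The corresponding anchor is $z_n^-=I^n(j^-+1)-1-\sum_{j<n}|\sigma^j(\mu)|$, and \eqref{eq:small} applies again.
\end{proof}

\subsection{Anchors stay close to geometric progressions}

The first assertion below is a form of Cobham's theorem (compare \cite{DurandCobham}). The point of the second is that the bound is the same for all anchors.

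\begin{prop}\label{prop:rigid}
Condition {\rm(C1)} holds and $d=0$ in \eqref{eq:growth}. Moreover, there is a constant $R$ such that every anchor $z$ satisfies
$$
\limsup_{n\to\infty}|z_n-\kappa(z)\alpha^n|\leq R,\qquad\text{where }\kappa(z)=\lim_{n\to\infty}z_n/\alpha^n.
$$
\end{prop}

\begin{proof}
Put $m(n)=\lfloor\log_\theta s_n\rfloor$. Take $\varepsilon$ and $N_0$ from Lemma \ref{lemma:anchors}, take $N_1$ from Lemma \ref{lemma:sync}, and put $N=N_0N_1$.

Let $z^0,\dots,z^N$ be any anchors. For each $n$, at least $N_1+1$ of them use the same pair of $\mathcal W_n$. By Lemma \ref{lemma:sync}, for every large $n$ there are $g<h$, $j$ and $j'$ such that
\begin{equation}\label{eq:match}
z_n^h-z_n^g=t_{j'}(m(n))-t_j(m(n)).
\end{equation}
All the positions involved are $O(\theta^{m(n)})$. By Lemma \ref{lemma:tiles}(2), the tuple $(g,h,j,j')$ therefore ranges over a finite set as $n$ varies.

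\smallskip
{\em The growth rate.} Lemma \ref{lemma:sandwich}, applied to a live position $i\geq1$, gives an anchor $z$ with $\tau=\lim z_n/s_n>0$. Apply \eqref{eq:match} to its shifts $z^g_n=z_{n+g}$, and divide by $s_n$:
$$
\tau(\alpha^h-\alpha^g)=(\xi_{j'}-\xi_j)\,\frac{\theta^{m(n)}}{s_n}+o(1).
$$
The left side is non-zero. So the sequence $\theta^{m(n)}/s_n$, which lies in $(1/\theta,1]$, has finitely many accumulation points. The same is then true, modulo $1$, of
$$
\log_\theta s_n=n\log_\theta\alpha+d\log_\theta n+\log_\theta c_0+o(1).
$$
This finite non-empty set of accumulation points is invariant under translation by $\log_\theta\alpha$. Hence $\log_\theta\alpha$ is rational. It is positive by Lemma \ref{lemma:exponential}, so $\alpha^p=\theta^{p'}$ for some $p,p'\geq1$.

Taking $n=p\nu$, we see that $d\log_\theta\nu$ has finitely many accumulation points modulo $1$. If $d>0$, this sequence tends to infinity by steps tending to $0$, and so is dense modulo $1$. Thus $d=0$. In particular $\kappa(z)$ exists for every anchor. Put $\tilde z_n=z_n-\kappa(z)\alpha^n=o(\alpha^n)$.

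\smallskip
{\em Comparison of $N+1$ anchors.} The non-zero eigenvalues of $M$ and the conjugates of $\theta$ generate a finitely generated subgroup of $\mathbb{C}^*$. Multiply $p$ and $p'$ by the order of its torsion subgroup. Then the $p$-th powers of these eigenvalues and the $p'$-th powers of these conjugates lie in a common torsion-free group.

Let $z^0,\dots,z^N$ again be arbitrary anchors. The difference $m(p\nu)-p'\nu$ is bounded. So by \eqref{eq:match} there are fixed $g<h$, $j$, $j'$ and $l$ such that
$$
z^h_{p\nu}-z^g_{p\nu}=t_{j'}(p'\nu+l)-t_j(p'\nu+l)
$$
for infinitely many $\nu$. Anchors belong to $\mathcal E$, so by Theorem \ref{theo:sml} this equality holds for all large $\nu$. Its right side is a constant times $\alpha^{p\nu}$, plus $O(\rho^\nu)$. Removing the main terms from both sides leaves
\begin{equation}\label{eq:remainders}
\tilde z^h_{p\nu}-\tilde z^g_{p\nu}=O(\rho^\nu).
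\end{equation}

\smallskip
{\em The bound.} We use \eqref{eq:remainders} twice. First apply it to the shifts of a single anchor $z$ by $0,p,\dots,Np$. This gives $\tilde z_{p(\nu+h)}-\tilde z_{p(\nu+g)}=O(\rho^\nu)$ for some $g<h$. These errors are summable, so
$$
R(z)=\limsup_{\nu\to\infty}|\tilde z_{p\nu}|
$$
is finite. Next, \eqref{eq:remainders} shows that among any $N+1$ anchors two have the same value of $R(\cdot)$. This function thus takes at most $N$ values. Let $R$ be the largest. Applying the inequality $R(\cdot)\leq R$ to the shifts of $z$ by $0,\dots,p-1$, we obtain $\limsup_n|\tilde z_n|\leq R$.
\end{proof}

\begin{prop}\label{prop:necessary}
Condition {\rm(C2)} holds.
\end{prop}

\begin{proof}
By Proposition \ref{prop:rigid} and Lemma \ref{lemma:alpha}, $\alpha$ is a Pisot number, so Section \ref{subsec:integer} applies.

Let $b$ be live and $y_i=b$. The two anchors given by Lemma \ref{lemma:sandwich} have the same value of $\kappa$, say $\kappa_i$. By Proposition \ref{prop:rigid},
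$$
\limsup_{n\to\infty}|I^{n+2}(i)+o_b(n)-\kappa_i\alpha^n|\leq R.
$$
Let $i_b$ be the first occurrence of $b$ in $y$. Subtracting the same estimate for $i_b$ eliminates $o_b$. So, for some real number $\kappa$,
$$
\limsup_{n\to\infty}|I^n(i)-I^n(i_b)-\kappa\alpha^n|\leq2R.
$$
Since $P(\alpha)=0$, the integer sequence
$$
u_n=\Gamma(I^n(i))-\Gamma(I^n(i_b))=\mathbf 1P(M)M^n(\mathbf v(i)-\mathbf v(i_b))
$$
satisfies $\limsup|u_n|\leq R'$, where $R'=2R\sum_s|\gamma_s|$ does not depend on $i$.

By the Cayley--Hamilton theorem, $(u_n)_{n\geq|A|}$ satisfies a linear recurrence whose characteristic polynomial has non-zero constant term. Such a recurrence can be run in both directions, so a bounded integer solution is purely periodic. Hence $|u_{|A|}|\leq R'$.

There are finitely many positions $i_b$, so $\Gamma$ is bounded on $I^{|A|}(E)$. Lemmas \ref{lemma:close} and \ref{lemma:gamma} now give (C2).
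\end{proof}

Propositions \ref{prop:sufficient}, \ref{prop:rigid} and \ref{prop:necessary} together prove Theorem \ref{theo:criterion}.

\section{Automaticity of morphic sequences}\label{sec:algorithm}

We now prove Theorem \ref{theo:main}. Let $x$ be any morphic sequence. By Theorem \ref{theo:durand}, we generate it with a non-erasing substitution and a coding, and we test whether it is ultimately periodic. If it is, then it is effectively $U$-automatic for every $U$.

Suppose it is not. We compute $\pi$ by Proposition \ref{prop:pi}, carry out the reduction of Section \ref{subsec:reduction}, and compute the algebraic number $\alpha$. If $\alpha$ is not a Pisot number, then $x$ is $U$-automatic for no $U$, by Theorem \ref{theo:criterion} and Lemma \ref{lemma:alpha}. Otherwise we test (C2) by Lemma \ref{lemma:gamma}. If it fails, the answer is again negative for every $U$.

Suppose that (C2) holds. Then $x$ is $U$-automatic exactly when (C1) holds. By Lemma \ref{lemma:alpha}, $x$ is $k$-automatic for some $k$ if and only if $\alpha$ is an integer, in which case $k=\alpha$ works.

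For a given $U$ it remains to test (C1). If it holds, we may take $p$ and $p'$ coprime. B\'ezout's identity then gives a real number $\zeta>1$ in $\Q(\alpha,\theta)$ with $\alpha=\zeta^{p'}$ and $\theta=\zeta^p$. This $\zeta$ is an algebraic integer of degree at most $[\Q(\alpha,\theta):\Q]$, and its conjugates have modulus at most $\theta$. There are finitely many such numbers and they can be listed. For each of them, only finitely many powers have to be compared with $\alpha$ and $\theta$.

In the positive cases, Proposition \ref{prop:sufficient} provides the automaton. \qed

\end{document}
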